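\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zf}{\mathcal{Z}}
\newcommand{\Cf}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The underdetermined matrix moment problem]{The underdetermined moment problem for orthogonal and symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubinstein and Sarnak asked what can be deduced with certainty about the spectrum of an orthogonal matrix $U$ from $\tr U,\dots,\tr U^m$. For Haar distributed orthogonal and symplectic matrices of size $N$ we prove that this problem has a sharp threshold at $m=N\log\log N/\sqrt{32\log N}$. Below it, with high probability, the traces are compatible with an eigenvalue at any point of the circle and, in the orthogonal case, with both values of the determinant. Above it they determine the determinant, an arc free of eigenvalues, and the exact value of the counting function at some point. We also find the probability of recovery on the logarithmic scale for all $m=o(N)$. Above the threshold, we show that the set of excluded eigenvalue positions has expected measure $\exp(-(\frac18+o(1))u^2\log^2u)$ as $u=N/m\to\infty$. The proofs combine a fixed point argument with sharp large deviation bounds for the Christoffel function of the spectrum.
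\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The traces of the powers of a Haar distributed matrix from a classical compact group are very close to independent Gaussians. Their joint moments are exactly Gaussian up to a high order \cite{DS}, and a fixed linear combination of them converges at least exponentially fast in total variation \cite{J}. For the vector of the first $m$ traces of a matrix of size $N$, fast convergence was proved by Johansson and Lambert \cite{JL} for the unitary group and $m$ almost up to $N^{1/2}$. Courteaut and Johansson \cite{CJ} proved it for the orthogonal and symplectic groups and $m$ up to order $N^{1/3}$.

As explained in \cite{JL}, the multivariate question is due to Sarnak. It arose in his work with Rubinstein on the computation of root numbers and zeros of $L$-functions \cite{Sar}. Their model for this computation is the \emph{underdetermined matrix moment problem}: given the first $m$ traces of an orthogonal matrix, describe its possible spectra. Here $N$ plays the role of the logarithm of the conductor, the traces that of the first coefficients of the $L$-function, and the determinant that of the root number. The problem is stated in \cite{BCW}, where the case $m=3$ is studied. Normal approximation gives negative information about it, since the determinant cannot be read off from traces that have nearly the same law on both components of $O(N)$. In this paper we treat the moment problem directly and find how many traces are needed for a typical matrix. \\

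Let $G$ be $O(N)$ or the compact symplectic group $Sp(N)$ of matrices of even size $N$, and let $U\in G$ be Haar distributed. The matrices that the first $m$ traces do not distinguish from $U$ form the compact set
\[ \F_m(U)=\{V\in G:\ \tr V^k=\tr U^k,\ 1\le k\le m\}. \]
Let $\mathcal N_V(t)$ be the number of eigenvalues $e^{i\theta}$ of $V$ with $|\theta|\le t$. The \emph{forbidden set} and the \emph{exact count set} are
\begin{align*}
\Zf_m(U)&=\{t\in[0,\pi]:\ e^{it}\text{ is not an eigenvalue of any }V\in\F_m(U)\},\\
\Cf_m(U)&=\{t\in(0,\pi):\ \mathcal N_V(t)=\mathcal N_U(t)\text{ for all }V\in\F_m(U)\}.
\end{align*}
We consider three \emph{recovery events}, the last one only for $G=O(N)$:
\[ \Zf_m(U)\neq\emptyset,\qquad \Cf_m(U)\neq\emptyset,\qquad \det\text{ is constant on }\F_m(U). \]
They are semialgebraic, hence measurable, and they increase with $m$. At the other extreme, we call $U$ \emph{$m$-flexible} if $\Cf_m(U)=\emptyset$ and, for every $t\in[0,\pi]$, every connected component of $G$ contains a matrix $V\in\F_m(U)$ with eigenvalue $e^{it}$. No recovery event occurs in that case.

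\begin{thm}\label{threshold}
The following statements hold with probability tending to one as $N\to\infty$.
\begin{enumerate}[(a)]
\item If $m\le \dfrac{N(\log\log N-5\log\log\log N)}{\sqrt{32\log N}}$, then $U$ is $m$-flexible.
\item If $m\ge \dfrac{N(\log\log N+30)}{\sqrt{32\log N}}$, then all the recovery events occur.
\end{enumerate}
\end{thm}

Below the threshold recovery is rare, and the next theorem says how rare. Throughout the paper we write
\begin{equation}\label{defJ}
u=\frac Nm,\qquad L=\log u,\qquad J(h)=N^2\log\cosh\frac{h}{2m},\qquad \Pi(h)=e^{-J(h)/2}+me^{-J(h)}.
\end{equation}

\begin{thm}\label{rate}
There are absolute constants $C$ and $u_0$ such that, for all $m\ge1$ with $u\ge u_0$, each recovery event $\mathcal E$ satisfies
\[ \min\Big\{\frac12,\ \Pi(L+\log L+C)\Big\}\le\P[\mathcal E]\le\P[U\text{ is not $m$-flexible}]\le\Pi(L-\log L-C). \]
\end{thm}

The first term of $\Pi$ comes from a gap in the spectrum at $\pm1$ and the second from a gap elsewhere. In two special cases the result reads as follows.

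\begin{cor}\label{special}
Let $N\to\infty$. For fixed $m$, each recovery event has probability $N^{-(1+o(1))N^2/(4m)}$. If $m/\log N\to\infty$ and $m\le N/\sqrt{\log N}$, each has probability $\exp(-(\frac1{16}+o(1))u^2\log^2u)$.
\end{cor}

For comparison, the bounds of \cite{CJ} apply only for $m=O(N^{1/3})$, and for the determinant they give at best $e^{-O(u\log u)}$; see Remark \ref{TV}. Our last theorem measures how much of the spectrum is determined above the threshold. It is uniform in $N$, so it includes the case where $m$ is a small fixed multiple of $N$.

\begin{thm}\label{local}
Assume $u_0\le u\le\sqrt{\log N}$. For every $t\in(0,\pi)$ with $\sin t\ge N^{-1/2}$, both $\P[t\in\Zf_m(U)]$ and $\P[t\in\Cf_m(U)]$ are of the form
\begin{equation}\label{localrate}
\exp\Big(-\frac18u^2L^2+O(u^2L\log L)\Big),
\end{equation}
with an absolute implied constant. If moreover $m\ge N\log\log N/\sqrt{32\log N}$, then the expected Lebesgue measures of $\Zf_m(U)$ and $\Cf_m(U)$ are also of the form \eqref{localrate}.
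\end{thm}

We have not had access to the manuscript of Rubinstein and Sarnak. As we recall them, Sarnak's lectures on this work contain the three recovery questions and the idea that a large gap makes recovery possible for $m$ roughly of size $N/\sqrt{\log N}$. We claim no credit for these. Large gaps at the central point are used for a similar purpose by Booker, Hiary and Keating \cite{BHK}. The number $\sqrt{32\log N}/N$ is the size of the largest gap, found for the unitary group by Ben Arous and Bourgade \cite{BB}, and we produce gaps by their method.

The main content of our theorems is the converse. To leading order, no configuration of eigenvalues gives recovery at a smaller cost than a single gap, and the constraint that multiplicities are integers does not lower the threshold further. To prove this we have to construct matrices with exactly prescribed traces. For this we build on the topological methods for equal-weight quadrature of Kane \cite{Kane} (see also \cite{GP}) and of Bondarenko, Radchenko and Viazovska \cite{BRV}. We do not locate the transition inside the window left by Theorem \ref{threshold}, and we make no claim about actual $L$-functions. \\

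Section \ref{prelim} collects general facts about the eigenvalues and proves a quadrature lemma. Section \ref{LD} contains the main probabilistic estimate, a sharp bound on the probability that the Christoffel function of the spectrum is small. We prove it by raising the extremal polynomial to high powers and passing to the independent Verblunsky coefficients of Killip and Nenciu \cite{KN}. Section \ref{sub} deduces flexibility from this bound, and Section \ref{super} obtains recovery from gaps. In Section \ref{loc} we show how to modify the spectrum near one point when it may be rigid elsewhere. The theorems are assembled in Section \ref{final}.

\section{Preliminaries}\label{prelim}

The letters $C,c$ denote positive absolute constants. We always assume $u\ge u_0$, with $u_0$ a sufficiently large absolute constant. Since $x^{-2}\log\cosh x$ is decreasing for $x>0$, we have $u^2\log\cosh(h/2)\le J(h)\le u^2h^2/8$. By the convexity of $\log\cosh$ this gives, for $h\ge2$ and $x\ge0$,
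\begin{equation}\label{shift}
J(h)\ge u^2h/5,\qquad \Pi(h+x)\le e^{-xu^2/10}\,\Pi(h).
\end{equation}
For a $2\pi$-periodic function $f$, we write $\tr f(V)$ for the sum of $f(\theta)$ over all eigenvalues $e^{i\theta}$ of $V$. We also set
\[ D_r(\theta)=\frac{\sin((r+1)\theta/2)}{(r+1)\sin(\theta/2)},\qquad F_r=D_r^2. \]
The Fej\'er kernel $F_r$ has degree $r$, mean $1/(r+1)$ and $F_r(0)=1$. It satisfies $F_r(\theta)\le\min\{1,\pi^2/((r+1)\theta)^2\}$ for $|\theta|\le\pi$.

When $G=O(N)$ we condition on $\det U$, unless stated otherwise. Apart from at most two deterministic eigenvalues at $\pm1$, the spectrum then consists of $e^{\pm i\theta_j}$, $1\le j\le n$, where the eigenangles $\theta_j\in(0,\pi)$ are almost surely distinct. By Weyl's formula \cite{Meckes}, the $x_j=\cos\theta_j$ have a density proportional to
\begin{equation}\label{weyl}
\prod_j(1-x_j)^a(1+x_j)^b\prod_{j<k}(x_j-x_k)^2.
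\end{equation}
Here $(a,b)$ equals $(-\frac12,-\frac12)$, $(\frac12,-\frac12)$, $(-\frac12,\frac12)$ for $O(2n)^+$, $O(2n+1)^+$, $O(2n+1)^-$ respectively, and $(\frac12,\frac12)$ for $O(2n+2)^-$ and $Sp(2n)$. Put $N'=2n+a+b$, which is $N-1$ or $N+1$. The $\theta_j$ form a determinantal process on $[0,\pi]$ with kernel
\[ \mathsf K^\pm(x,y)=\frac{N'}{2\pi}\big(D_{N'-1}(x-y)\pm D_{N'-1}(x+y)\big), \]
where the plus sign corresponds to $a=-\frac12$. In particular the one-point density at $\theta$ lies between $(N'-1/\sin\theta)/2\pi$ and $N'/\pi$.

The two kernels are the even and odd parts of the kernel of $U(N')$. Hence, for even $\phi$, the Toeplitz determinant $\mathcal T_{N'}(\phi)=\det(\hat\phi_{j-k})_{j,k=1}^{N'}$ has the classical factorization
\begin{equation}\label{factor}
\mathcal T_{N'}(\phi)=\E^+\Big[\prod_j\phi(\theta_j)\Big]\,\E^-\Big[\prod_j\phi(\theta_j)\Big],
\end{equation}
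where $\E^\pm$ refers to the process with kernel $\mathsf K^\pm$.

\begin{lemma}\label{conc}
Let $f$ be real, even, periodic and Lipschitz. Put $X=\sum_jf(\theta_j)$ and $\sigma(f)=\sum_{k\ge1}k\hat f_k^2$, so that $\sigma(f)\le\|f\|_{L^2}\|f'\|_{L^2}$. Then for $y>0$ and either sign,
\[ \P[\pm(X-\E X)\ge y]\le e^{-y^2/(4\sigma(f))}. \]
\end{lemma}

\begin{proof}
For real $s$ we have $\mathcal T_{N'}(e^{sf})\le\exp(sN'\hat f_0+s^2\sigma(f))$, see \cite[Lemma 2.3]{JL}. Also $\E^+X+\E^-X=N'\hat f_0$. Jensen's inequality applied to one factor of \eqref{factor} gives $\E e^{s(X-\E X)}\le e^{s^2\sigma(f)}$ for the other. The claim follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{edgegap}
For $0<\delta<\pi$,
\[ \P[\min_j\theta_j\ge\delta]\ge e^{-N'\delta/2}\cos(\delta/2)^{N'^2/2-aN'}. \]
Consequently, a Haar distributed matrix in $U(N')$ has no eigenvalue in a given arc of length $2\delta$ with probability at least $e^{-N'\delta}\cos(\delta/2)^{N'^2}$.
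\end{lemma}

\begin{proof}
Mapping $[-1,1]$ affinely onto $[-1,\cos\delta]$ in \eqref{weyl} shows that the first probability equals
\[ \cos(\delta/2)^{2n(n+b)}\,\E\prod_j\big(1+\sin^2(\delta/2)\cot^2(\theta_j/2)\big)^a, \]
and $2n(n+b)=N'^2/2-aN'$. By Jensen's inequality the expectation is at least
\[ \exp\Big(-\frac{N'}{2\pi}\int_0^\infty\log(1+\delta^2/\theta^2)\,d\theta\Big)=e^{-N'\delta/2}. \]
The second claim follows from \eqref{factor}.
\end{proof}

Let $\mu=\sum_{j=1}^n(\delta_{\theta_j}+\delta_{-\theta_j})$. For $k<2n$, its \emph{Christoffel function} is
\[ \lambda_k(\theta)=\min\Big\{\int|g(e^{ix})|^2\,d\mu(x):\ g\in\mathbb C[z],\ \deg g\le k,\ g(e^{i\theta})=1\Big\}. \]
It decreases with $k$. The reciprocal $1/\lambda_k$ is the diagonal of the reproducing kernel, hence a positive even trigonometric polynomial of degree at most $k$. By the Fej\'er--Riesz theorem,
\begin{equation}\label{chris}
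\lambda_k(\theta)f(\theta)\le\int f\,d\mu\qquad\text{for every trigonometric polynomial $f\ge0$ of degree at most $k$.}
\end{equation}

Let $\mathcal P$ be the space of real cosine polynomials of degree at most $m$. Then $V\in\F_m(U)$ if and only if $\tr P(V)=\tr P(U)$ for all $P\in\mathcal P$. Let $\mathcal P_0\subset\mathcal P$ be the subspace with zero constant term. We fix a Euclidean norm $|\cdot|$ on $\mathcal P_0$, and use it to identify $\mathcal P_0$ with the linear functionals on $\mathcal P$ that vanish on constants. We use Brouwer's theorem in the following form. Let $B\subset\mathcal P_0$ be a convex body with $0$ in its interior. If $v:B\to\mathcal P_0$ is continuous and $\langle v(P),P\rangle>0$ on $\partial B$, then $v$ has a zero.

For $\mathcal S=0$ the next lemma is a version of \cite[Proposition 20]{Kane}. The error term $\mathcal S$ is needed in Section \ref{loc}.

\begin{lemma}\label{quad}
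Let $Z\subset[0,\pi]$ be a compact interval of positive length. Let $\mathcal L$ be a linear functional on $\mathcal P$ such that $k=\mathcal L(1)$ is a positive integer, and let $\mathcal S$ be a seminorm on $\mathcal P$ that vanishes on constants. Assume that
\begin{equation}\label{kane}
\mathcal L(f)+\mathcal S(f)>\frac12\int_Z|f'|\qquad\text{for all nonconstant $f\in\mathcal P$ with $\min_Zf=0$.}
\end{equation}
Then there are distinct interior points $x_1,\dots,x_k$ of $Z$ such that $|\sum_iP(x_i)-\mathcal L(P)|\le\mathcal S(P)$ for all $P\in\mathcal P$.
\end{lemma}

\begin{proof}
For $P\in\mathcal P_0$ let $\sigma_P$ be the measure on $Z$ of mass $k$ with density proportional to $e^P$. Let $x_i(P)$ be the point where its distribution function equals $i-\frac12$. These points are distinct, interior, and continuous in $P$. The functional $e_P=\sum_i\delta_{x_i(P)}-\mathcal L$ vanishes on constants.

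Put $f=\max_ZP-P$. The distribution functions of $\sigma_P$ and $\sum_i\delta_{x_i(P)}$ differ by at most $\frac12$, so an integration by parts gives
\[ e_P(P)=\mathcal L(f)-\sum_if(x_i(P))\ge\mathcal L(f)-\frac12\int_Z|f'|-\int f\,d\sigma_P. \]
For fixed $\varepsilon>0$, the set $\{x\in Z:f(x)\le\varepsilon|P|\}$ has measure bounded below uniformly in $P$. Hence $\sigma_P\{f\ge2\varepsilon|P|\}\to0$ as $|P|\to\infty$, and so $\int f\,d\sigma_P=o(|P|)$. By \eqref{kane}, homogeneity and compactness, there is a $\gamma>0$ such that $e_P(P)\ge-\mathcal S(P)+\gamma|P|$ for large $|P|$.

The set $E=\{e:|e|\le\mathcal S\text{ on }\mathcal P\}$ is compact, convex and symmetric, with support function $\mathcal S$. Let $\pi_P$ be the point of $E$ nearest to $P$. It is continuous in $P$ and maximizes $e(P)-\frac12|e|^2$ over $E$, so $\pi_P(P)\ge\mathcal S(P)-O(1)$. Brouwer's theorem, applied to $e_P+\pi_P$ on a large ball, gives a $P$ with $e_P=-\pi_P\in E$.
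\end{proof}

\begin{lemma}\label{ift}
Let $t\in(0,\pi)$. Suppose that some $V\in\F_m(U)$ has the eigenvalue $e^{it}$ and at least $m$ distinct eigenangles in $(0,\pi)\setminus\{t\}$. Then $t\notin\Cf_m(U)$. For fixed $t$, almost surely $t\in\Cf_m(U)$ implies $t\in\Zf_m(U)$.
\end{lemma}

\begin{proof}
The matrix $(\sin kx_j)_{j,k=1}^m$ is invertible for distinct $x_j\in(0,\pi)$. By the implicit function theorem we can move one eigenangle of $V$ from $t$ slightly to the right, and keep the traces fixed by slightly moving $m$ eigenangles different from $t$. This lowers $\mathcal N_V(t)$ by two.

The trace vectors of the matrices with fewer than $m$ distinct eigenangles in $(0,\pi)\setminus\{t\}$ lie in finitely many smooth images of $\R^{m-1}$, hence in a null set. The trace vector of $U$ has a density, by the same invertibility. This gives the second claim.
\end{proof}

\section{Small values of the Christoffel function}\label{LD}

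The typical size of $\lambda_m(\theta)$ is of order $u$. This section is devoted to the following bound on its lower tail.

\begin{prop}\label{tail}
Fix $\theta\in\R$ and $h\ge2$, and let $\mathcal A$ be the event $\lambda_m(\theta)\le ue^{-h}/8$.
\begin{enumerate}[(a)]
\item We have $\P[\mathcal A]\le\exp\big(-(\frac12-\frac{CL}u)J(h)+u^2\big)$.
\item If $|\sin\theta|\ge u^3/m$ and $h\le L$, then $\P[\mathcal A]\le\exp(-u^2h^2/8+2u^2)$.
\end{enumerate}
\end{prop}

Let $\xi_1,\dots,\xi_n$ be independent standard exponential variables, independent of $U$. Put $w_j=\xi_j/\sum_i\xi_i$ and $\nu=\frac12\sum_jw_j(\delta_{e^{i\theta_j}}+\delta_{e^{-i\theta_j}})$. Let $\varphi_k$ be the orthonormal polynomials of $\nu$ and $\alpha_k$ its Verblunsky coefficients. Killip and Nenciu \cite[Theorem 2 and Section 5]{KN} proved that $\alpha_0,\dots,\alpha_{2n-2}$ are independent, and that $\alpha_k$ has density proportional to $(1-x)^{s_k-1}(1+x)^{s_k'-1}$ on $(-1,1)$, where
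\[ (s_k,s_k')=\begin{cases}(n-\frac k2+a,\ n-\frac k2+b),&k\text{ even},\\ (n-\frac k2+a+b+\frac12,\ n-\frac k2-\frac12),&k\text{ odd}.\end{cases} \]
We only use that $s_k+s_k'=N'-k$ and $|s_k-s_k'|\le2$.

Set $z=e^{i\theta}$, $S_k=\log|\varphi_k(z)|^2$ and $\zeta_k=z\varphi_k(z)/\varphi_k^*(z)$, where $\varphi_k^*$ is the reversed polynomial. Then $S_0=0$ and $|\zeta_k|=1$. The Szeg\H{o} recursion takes the Pr\"ufer form, familiar from \cite{KS},
\begin{equation}\label{prufer}
S_{k+1}-S_k=\log\frac{1-2\alpha_k\Re\zeta_k+\alpha_k^2}{1-\alpha_k^2},\qquad \zeta_{k+1}=z\,\frac{\zeta_k-\alpha_k}{1-\alpha_k\zeta_k}.
\end{equation}

Let $p=\lfloor u\rfloor-10$. The event $\mathcal A$ concerns polynomials of degree $m$. The first lemma converts it, at negligible cost, into exponential growth of the $\varphi_k$ up to degree almost $N$.

\begin{lemma}\label{transfer}
Let $\mathcal B$ be the event that $\max_{k\le m\ell}S_k\ge\ell h-\log(3u)$ for all $1\le\ell\le p$. Then $\P[\mathcal A]\le e^{u^2}\P[\mathcal B]$.
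\end{lemma}

\begin{proof}
Condition on a spectrum in $\mathcal A$ and let $g$ be the extremal polynomial for $\lambda_m(\theta)$. Put $s=e^{-h}$ and $y_j=|g(e^{i\theta_j})|^2+|g(e^{-i\theta_j})|^2$, so that $\sum_jy_j\le us/8$. Call $j$ large if $y_j>s$, and small otherwise. There are at most $u/8$ large indices, and therefore at least $N/4$ small ones. Consider the conditions
\[ \xi_j\le(s/y_j)^u\ \text{ for all large }j,\qquad \sum_{j\text{ small}}\xi_jy_j\le\frac{us}2,\qquad \sum_{j\text{ small}}\xi_j\ge\frac N8. \]
The first has probability at least $\prod_{j\text{ large}}\frac12(s/y_j)^u\ge2^{-u/8}e^{-u^2/8}$, because $\log(y_j/s)\le y_j/s$. The other two are independent of the first, and each has probability at least $\frac34$, by the inequalities of Markov and Chebyshev. So all three hold with probability at least $e^{-u^2}$.

Suppose they hold, and let $1\le\ell\le p$. Then $\xi_jy_j^\ell\le s^{\ell-1}y_j$ for large $j$, and $\xi_jy_j^\ell\le s^{\ell-1}\xi_jy_j$ for small $j$. Hence
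\[ \int|g|^{2\ell}d\nu\le\frac12\sum_jw_jy_j^\ell\le\frac4N\,s^{\ell-1}\Big(\frac{us}8+\frac{us}2\Big)=\frac{5s^\ell}{2m}. \]
Expanding $g^\ell$ in the $\varphi_k$ and applying the Cauchy--Schwarz inequality gives
\[ 1=|g(z)|^{2\ell}\le\frac{5s^\ell}{2m}\sum_{k=0}^{m\ell}e^{S_k}\le3us^\ell\max_{k\le m\ell}e^{S_k}. \]
Thus $\mathcal B$ occurs.
\end{proof}

\begin{lemma}\label{blocks}
Let the variables $Y_\ell\ge0$ and the events $\mathcal G_\ell$, $1\le\ell\le p$, be adapted to a filtration $(\mathcal H_\ell)$. Let $\tau_1\ge\dots\ge\tau_p\ge1$ and $A_\ell\ge0$ be constants such that
\[ \P[Y_\ell\ge y,\ \mathcal G_\ell\mid\mathcal H_{\ell-1}]\le e^{A_\ell-\tau_\ell y},\qquad y\ge0. \]
Then for $D\ge0$,
\[ \P[\mathcal G_\ell\text{ and }Y_1+\dots+Y_\ell\ge\ell h-D\text{ for all }\ell]\le\exp\Big(\sum_\ell(A_\ell-h\tau_\ell)+p(h+\log\tau_1)+D\tau_1\Big). \]
\end{lemma}

\begin{proof}
Integrating the tail bound gives $\E[e^{(\tau_\ell-1)Y_\ell}\mathbf 1_{\mathcal G_\ell}\mid\mathcal H_{\ell-1}]\le\tau_\ell e^{A_\ell}$. On the event in question, summation by parts gives $\sum_\ell(\tau_\ell-1)Y_\ell\ge h\sum_\ell(\tau_\ell-1)-D\tau_1$. Now apply Markov's inequality.
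\end{proof}

\begin{proof}[Proof of Proposition \ref{tail}]
Block $\ell$ consists of the indices $m(\ell-1)\le k<m\ell$, and $\mathcal H_\ell$ is generated by the $\alpha_k$ with $k<m\ell$. Put $B_\ell=N-m\ell\ge10m$. In block $\ell$ we have $s_k+s_k'\ge B_\ell$. Moreover,
\begin{equation}\label{sumB}
\sum_{\ell=1}^pmB_\ell=\frac{N^2}2\big(1+O(1/u)\big).
\end{equation}

(a) Let $\eta=h/2m$ and $\tau_\ell=\frac12B_\ell\tanh\eta-\frac32$. Then $\tau_\ell\le uh/4$, and $\tau_\ell\ge1$ because $m\tanh\eta\ge\tanh1$. By \eqref{prufer}, $e^{S_{k+1}-S_k}$ is a convex combination of $\frac{1+\alpha_k}{1-\alpha_k}$ and its reciprocal. The weights $\frac12(1\mp\Re\zeta_k)$ depend only on $\alpha_0,\dots,\alpha_{k-1}$. For $k$ in block $\ell$, the bounds $\log(x-\frac12)\le\Gamma'(x)/\Gamma(x)\le\log x$ give
\begin{align*}
\log\E\Big(\frac{1+\alpha_k}{1-\alpha_k}\Big)^{\tau_\ell}&=\log\frac{\Gamma(s_k-\tau_\ell)\Gamma(s_k'+\tau_\ell)}{\Gamma(s_k)\Gamma(s_k')}\le\int_0^{\tau_\ell}\log\frac{s_k'+v}{s_k-\frac12-v}\,dv\\
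&\le\int_0^{\tau_\ell+3/2}\log\frac{B_\ell+2v}{B_\ell-2v}\,dv=B_\ell(\eta\tanh\eta-\log\cosh\eta)=:\frac{A_\ell}m.
\end{align*}
The same bound holds for the reciprocal. By the convexity of $x^{\tau_\ell}$, the process $\exp(\tau_\ell S_k-kA_\ell/m)$ is a supermartingale along the block. The maximal inequality shows that
\[ Y_\ell=\max_{m(\ell-1)\le k\le m\ell}\big(S_k-S_{m(\ell-1)}\big) \]
satisfies the hypothesis of Lemma \ref{blocks}, with $\mathcal G_\ell$ the sure event. We have $\max_{k\le m\ell}S_k\le Y_1+\dots+Y_\ell$ and $A_\ell-h\tau_\ell=-mB_\ell\log\cosh\eta+\frac32h$. Taking $D=\log(3u)$ and using \eqref{sumB}, we get
\[ \log\P[\mathcal B]\le-\Big(\frac12-\frac Cu\Big)J(h)+CuhL. \]
By \eqref{shift}, $uhL\le5J(h)L/u$. Lemma \ref{transfer} now gives (a).

(b) Here we gain a factor two in the exponent, because $\zeta_k$ rotates and $(\Re\zeta_k)^2$ averages to $\frac12$. The hypothesis implies $m\ge u^3$. In block $\ell$, the density of $\alpha_k$ has the form $e^{-\Phi}$ with $\Phi''\ge B_\ell-4\ge6m$, and $|\E\alpha_k|\le2/B_\ell$. Write $\beta_k=\alpha_k-\E\alpha_k$. Gaussian concentration for strongly log-concave measures \cite{Ledoux} gives
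\begin{equation}\label{subg}
\E e^{x\beta_k}\le e^{x^2/(2(B_\ell-4))},\qquad x\in\R.
\end{equation}
In particular $\sum_{k<mp}(\E\alpha_k^2+|\E\alpha_k|)\le CL$. We apply \eqref{subg} to each coordinate, and the same concentration property to the Euclidean norm of $(\alpha_k)_{k<mp}$. Outside an event of probability $e^{-cm}$, this gives
\begin{equation}\label{good}
\max_{k<mp}|\alpha_k|\le\frac12,\qquad \sum_{k<mp}\alpha_k^2\le CL.
\end{equation}
By \eqref{subg}, the real and imaginary parts of the martingale sum $M_\ell=\sum_{k\in\text{block }\ell}\beta_k\zeta_k(\zeta_k^2-1)$ are sub-Gaussian with variance parameter at most one. So outside an event of probability $e^{-cu^3}$, we have both \eqref{good} and $|M_\ell|\le u^2$ for all $\ell$.

Assume that these bounds hold. By \eqref{prufer},
\[ \zeta_{k+1}^2=z^2\big(\zeta_k^2+2\alpha_k\zeta_k(\zeta_k^2-1)\big)+O(\alpha_k^2). \]
Summing over a block gives $|1-z^2|\,|\sum\zeta_k^2|\le2u^2+CL\le3u^2$. Since $|1-z^2|\ge2u^3/m$, the event
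\[ \mathcal G_\ell=\Big\{\sum_{k\in\text{block }\ell}(\Re\zeta_k)^2\le\frac m2\Big(1+\frac2u\Big)\Big\} \]
occurs for every $\ell$. Also $S_{k+1}-S_k\le-2\alpha_k\Re\zeta_k+3\alpha_k^2$. Let $Y_\ell\ge0$ now be the largest initial partial sum of $-2\beta_k\Re\zeta_k$ in block $\ell$. Then $\max_{k\le m\ell}S_k\le Y_1+\dots+Y_\ell+CL$.

By \eqref{subg} and the maximal inequality for the exponential supermartingale, Lemma \ref{blocks} applies to $Y_\ell$ and $\mathcal G_\ell$ with
\[ \tau_\ell=\frac{B_\ell h}{2m},\qquad A_\ell=\frac{m\tau_\ell^2(1+2/u)}{B_\ell-4},\qquad D=CL. \]
Here $A_\ell-h\tau_\ell=-\frac{B_\ell h^2}{4m}(1+O(1/u))$. By \eqref{sumB} and $h\le L$,
\[ \P[\mathcal B]\le\exp(-u^2h^2/8+CuL^2)+e^{-cu^3}\le\exp(-u^2h^2/8+u^2). \]
Lemma \ref{transfer} completes the proof.
\end{proof}

\section{Subcritical regime}\label{sub}

We first give a deterministic criterion. A lower bound on the Christoffel function, at a degree slightly larger than $m$, allows us to prescribe part of the matrix. Let $R(x)$ be the $2\times2$ rotation by the angle $x$, which is both orthogonal and symplectic.

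\begin{prop}\label{prescribe}
Let $W$ be an orthogonal matrix if $G=O(N)$ and a symplectic one if $G=Sp(N)$, of size $d=N-2k$ with $k\ge1$. Suppose that, for some $0\le r<2n-m$,
\[ \lambda:=\min_\theta\lambda_{m+r}(\theta)>d+\frac{\pi m}{r+1}. \]
Then $W\oplus R(x_1)\oplus\dots\oplus R(x_k)\in\F_m(U)$ for some distinct $x_1,\dots,x_k\in(0,\pi)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{quad} with $Z=[0,\pi]$, $\mathcal S=0$ and $\mathcal L(P)=\frac12(\tr P(U)-\tr P(W))$. Let $f\in\mathcal P$ be nonnegative and nonzero, and put $A=\int f\,d\mu\le\tr f(U)$. By \eqref{chris}, $A>0$ and $\tr f(W)\le dA/\lambda$. Also by \eqref{chris},
\[ \lambda f(x)\le\int f(\theta)F_r(\theta-x)\,d\mu(\theta). \]
We integrate over $x$ and use Bernstein's inequality in $L^1$ to obtain
\[ \int_0^\pi|f'|\le\frac m2\int_{-\pi}^\pi f\le\frac{\pi mA}{(r+1)\lambda}. \]
Hence $2\mathcal L(f)-\int_0^\pi|f'|\ge\frac A\lambda\big(\lambda-d-\frac{\pi m}{r+1}\big)>0$, which is \eqref{kane}.
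\end{proof}

\begin{prop}\label{upper}
We have $\P[U\text{ is not $m$-flexible}]\le\Pi(L-\log L-C)$.
\end{prop}

\begin{proof}
Let $r=\lfloor m/L\rfloor$ and $m'=m+r$. If $\min\lambda_{m'}>4L$, then Proposition \ref{prescribe} applies for $d\le4$. Take $W=R(t)$ in the symplectic case. In the orthogonal case take $W=R(t)\oplus(\pm1)$ or $W=R(t)\oplus\operatorname{diag}(1,\pm1)$, according to the parity of $N$. Together with Lemma \ref{ift}, this shows that $U$ is $m$-flexible.

Suppose instead that $\min\lambda_{m'}\le4L$. Bernstein's inequality for $1/\lambda_{m'}$ shows that $\lambda_{m'}\le8L$ at one of the points $\pi j/(4m')$, $0\le j\le4m'$. At each of these points we use Proposition \ref{tail} with $m'$ in place of $m$ and $h=L-\log L-5$. Note that $u'=N/m'$ lies in $[u/2,u]$, so $8L\le u'e^{-h}/8$ and $h\le\log u'$. Note also that $h/m'\ge(h-1)/m$.

Part (b) applies at all but $Cu^3$ of the points and gives a probability at most $e^{-J(h-1)+2u^2}$. At the remaining points, part (a) gives at most $e^{-J(h-1)/2+Cu^2}$. The total is at most $e^{Cu^2}\Pi(h-1)$, and \eqref{shift} absorbs the prefactor.
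\end{proof}

\section{Supercritical regime}\label{super}

We now show that a gap of length slightly more than $2L/m$ leads to recovery. In this section we put
\begin{equation}\label{gappar}
h=L+\log L+11,\qquad \eta=\frac h{2m},\qquad r=\lfloor m/L\rfloor,
\end{equation}
and define $\delta\in(0,\pi)$ by $\cos(\delta/2)=1/\cosh\eta$. Then $\delta\le2\eta$, so $N\delta\le uh$. Also $\cos(\delta/2)^{N^2}=e^{-J(h)}$.

\begin{prop}\label{lower}
Let $\mathcal E_*$ be the intersection of the recovery events. Under Haar measure on $G$ the following hold.
\begin{enumerate}[(a)]
\item $\P[\mathcal E_*]\ge e^{-J(h)/2-2u^2}$.
\item If $u\le\sqrt{\log N}$ and $\sin t\ge N^{-1/2}$, then $\P[t\in\Zf_m(U)\cap\Cf_m(U)]\ge e^{-J(h)-2u^2}$.
\item If $u\le\sqrt{\log N}$, then $\P[\mathcal E_*]\ge(1-e^{-u^2})^2M_0/(1+M_0)$, where $M_0=me^{-J(h)-2u^2}$.
\end{enumerate}
\end{prop}

Let $\mathcal A_t$ be the event that $U$ has no eigenvalue $e^{i\theta}$ with $|\theta-t|<\delta$. Let $\mathcal A_t'$ be the event that $\mathcal A_t$ occurs and $\tr F_r(\cdot-t)(U)\le7uL$. The function $f=F_r(\cdot-t)+F_r(\cdot+t)$ satisfies $\sigma(f)\le2$ and $\E\sum_jf(\theta_j)\le2N'/(r+1)\le3uL$. Lemma \ref{conc} with $y=3uL$ gives
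\begin{equation}\label{crowd}
\P[\mathcal A_t\setminus\mathcal A_t']\le e^{-u^2L^2}.
\end{equation}

\begin{lemma}\label{cert}
The event $\mathcal A_0'$ implies $\mathcal E_*$. Under the assumptions of Proposition \ref{lower}(b), the event $\mathcal A_t'$ implies both $t\in\Zf_m(U)\cap\Cf_m(U)$ and $\mathcal E_*$.
\end{lemma}

\begin{proof}
Let $T_k$ be the Chebyshev polynomial of degree $k\ge m(1-2/L)$, and set
\[ Q(\theta)=\frac{T_k(\cos(\theta/2)\cosh\eta)}{\cosh k\eta}\,D_r(\theta). \]
Then $Q(0)=1$, and $Q^2$ is a cosine polynomial of degree $k+r$. At distance at least $\delta$ from $2\pi\Z$ we have $Q^2\le4e^{-2k\eta}F_r\le4e^{4-h}F_r$. So on $\mathcal A_t'$,
\begin{equation}\label{small}
\tr Q^2(\cdot-t)(U)\le28uLe^{4-h}=28e^{-7}<\tfrac1{16}.
\end{equation}

For $t=0$ take $k=m-r$. Every $V\in\F_m(U)$ has $\tr Q^2(V)<\frac1{16}$, and therefore has no eigenvalue on the arc around $1$ where $Q^2\ge\frac1{16}$. Small positive angles thus belong to $\Zf_m(U)\cap\Cf_m(U)$. The determinant is then constant on $\F_m(U)$, because
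\begin{equation}\label{parity}
\det V=(-1)^{N-\mathcal N_V(s)},\qquad 0<s<\pi.
\end{equation}

For the second statement choose $k\in\{m-r-1,m-r\}$ with $k+r$ even; here $m\ge L$, so $k\ge m(1-2/L)$. Then $q(\theta)=Q(\theta-t)+Q(\theta+t)$ is a polynomial in $\cos\theta$ of degree at most $m/2$, and $q(t)=1+Q(2t)\ge\frac12$. By \eqref{small} and the symmetry of the spectrum,
\[ \tr q^2(U)<\tfrac14\le q(t)^2. \]
This shows that $t\in\Zf_m(U)$.

We now use the Chebyshev--Markov--Stieltjes inequality \cite[Section 2.5]{Akh}. Let $\sigma,\sigma'$ be positive measures on $\R$ with the same moments up to order $2j$, where $\sigma$ has more than $j$ points of support. Then for every $x$,
\[ |\sigma[x,\infty)-\sigma'[x,\infty)|\le\min\Big\{\int P^2d\sigma:\ \deg P\le j,\ P(x)=1\Big\}. \]
Applied to the real parts of the eigenvalues of $U$ and of $V\in\F_m(U)$, it gives $|\mathcal N_U(t)-\mathcal N_V(t)|<1$. Hence $t\in\Cf_m(U)$, and \eqref{parity} applies again.
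\end{proof}

\begin{lemma}\label{bulkgap}
Under the assumptions of Proposition \ref{lower}(b), $\P[\mathcal A_t]\ge e^{-J(h)-u^2}$ on each component of $G$.
\end{lemma}

\begin{proof}
We have $\P[\mathcal A_t]=\det(1-A\mp B)$, where $A$ and $B$ are the self-adjoint operators on $L^2(t-\delta,t+\delta)$ given by the two terms of $\mathsf K^\pm$. The determinant $\det(1-A)$ is the gap probability for $U(N')$. By Lemma \ref{edgegap} it is at least $e^{-J(h)-Cuh^2}$.

The kernel of $B$ is a sum of two terms, each equal to $1/(4\pi\sin\frac{x+y}2)$ times a unimodular function of $x$ and one of $y$. Expanding $1/\sin\frac{x+y}2$ in powers of $x-t$ and $y-t$ writes $B$ as a sum of rank one operators. Cauchy's estimates then bound its trace norm by $\|B\|_1\le C\delta/\sin t$.

The norm of $A$ is the largest fraction of $\int_{-\pi}^\pi|g(e^{ix})|^2dx$ that a polynomial $g$ of degree less than $N'$ can have on $(t-\delta,t+\delta)$. Let $I$ be the integral of $|g|^2$ over the complementary arc. The trigonometric polynomial $\theta\mapsto\int_{\theta-\delta}^{\theta+\delta}|g(e^{ix})|^2dx$ is at most $I$ outside an arc of length $4\delta$. By the Remez inequality \cite[Theorem 5.1.2]{BE} it is at most $e^{CN\delta}I$ everywhere. Hence $1-\|A\|\ge\frac12e^{-Cuh}$.

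Since $uh=O(\sqrt{\log N}\log\log N)$ and $\sin t\ge N^{-1/2}$, it follows that $\|B\|_1/(1-\|A\|)\le\frac12$. Therefore
\[ \det(1-A\mp B)=\det(1-A)\det\big(1\mp(1-A)^{-1/2}B(1-A)^{-1/2}\big)\ge\tfrac12\det(1-A).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
With probability at least $\frac12$, $U$ lies in a component with no deterministic eigenvalue at $1$. Lemma \ref{edgegap} therefore gives $\P[\mathcal A_0]\ge e^{-J(h)/2-u^2}$. Since $J(h)\le u^2L^2/4$, the bound \eqref{crowd} and Lemma \ref{bulkgap} give $\P[\mathcal A_t']\ge(1-e^{-u^2})\P[\mathcal A_t]$, both for $t=0$ and for $t$ as in (b). Parts (a) and (b) now follow from Lemma \ref{cert}.

For (c), fix a component. Choose at least $m/(2h)$ disjoint intervals $(t_i-\delta,t_i+\delta)$ in $[\pi/3,2\pi/3]$. By Lemma \ref{bulkgap}, $M=\sum_i\P[\mathcal A_{t_i}]\ge M_0$. As in \cite{BB}, the events $\mathcal A_{t_i}$ are pairwise negatively correlated: this is Fischer's inequality for the positive operator $1-\mathsf K^\pm$. Thus $Y=\sum_i\mathbf 1_{\mathcal A'_{t_i}}$ satisfies $\E Y\ge(1-e^{-u^2})M$ and $\E Y^2\le M+M^2$. We conclude by $\P[Y>0]\ge(\E Y)^2/\E Y^2$ and Lemma \ref{cert}.
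\end{proof}

\section{Local flexibility}\label{loc}

Above the threshold the hypothesis of Proposition \ref{prescribe} fails somewhere on the circle. We show that this rarely prevents us from placing an eigenvalue at a given point.

\begin{prop}\label{localupper}
If $t\in(0,\pi)$ and $\sin t\ge u^4/m$, then
\[ \P[t\in\Zf_m(U)]\le\exp\Big(-\frac18u^2L^2+Cu^2L\log L\Big). \]
\end{prop}

We will rearrange the eigenangles near $t$, making a very small error in the traces, and then remove this error by small displacements of the other eigenangles. Errors are measured with the even weight
\[ \omega(\theta)=\big(1+m\operatorname{dist}(\theta,\{\pm t\}+2\pi\Z)\big)^{-1},\qquad \|q\|_\omega=\sup\omega|q|. \]
We have $\omega(\theta)/\omega(x)\le1+m|x-\theta|$, and hence
\begin{equation}\label{fejw}
F_m(x-\theta)\le C\omega(x)/\omega(\theta).
\end{equation}
Let $q$ be a trigonometric polynomial of degree at most $3m$. Bernstein's inequality for $q(x)F_m(x-\theta)$ at $x=\theta$ gives
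\begin{equation}\label{bern}
\|q'\|_\omega\le C_0m\|q\|_\omega
\end{equation}
with an absolute constant $C_0\ge1$.

Let $K=\lceil L\rceil$, $m'=m+\lfloor2m/K\rfloor$ and $\Omega=[t-K^{18}/m,\,t+K^{18}/m]$. Then $\sin\theta\ge u^3/m$ on $\Omega$. Divide each half of $\Omega$ into $K^{14}$ \emph{buffers} of length $K^4/m$, and each buffer into $K^9$ \emph{cells} of length $K^{-5}/m$. A buffer is \emph{full} if each of its cells contains at least $K^{20}$ eigenangles. Consider the following conditions.
\begin{enumerate}[(i)]
\item $\lambda_{3m}\ge e^{-K^{3/2}}\omega$ everywhere.
\item $\lambda_{m'}\ge K^{20}$ on $\Omega$.
\item Each half of $\Omega$ contains a full buffer.
\item $\sum_j\omega(\theta_j)^2\le u^2$.
\end{enumerate}
Proposition \ref{localupper} is the combination of the next two lemmas.

\begin{lemma}
The probability that one of (i)--(iv) fails is at most $\exp(-\frac18u^2L^2+Cu^2L\log L)$.
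\end{lemma}

\begin{proof}
Suppose that (i) fails. Apply \eqref{bern} to $1/\lambda_{3m}$ near a point where $\omega/\lambda_{3m}$ is maximal. This shows that $\lambda_{3m}(\theta)\le4e^{-K^{3/2}}\omega(\theta)$ at some point $\theta$ of a fixed grid of mesh $c/m$. At such a point we use Proposition \ref{tail}(a), with $3m$ in place of $m$ and $h=K^{3/2}-\log\omega(\theta)$. Since $h\le m$, the resulting bound is at most $e^{-cu^2h^2}\le e^{-cu^2K^3}\omega(\theta)^2$. The sum over the grid is at most $Ce^{-cu^2K^3}$.

Suppose that (i) holds and (ii) fails. Then $\|1/\lambda_{m'}\|_\omega\le e^{K^{3/2}}$. By \eqref{bern}, $\lambda_{m'}\le2K^{20}$ at one of $\lceil e^{K^2}\rceil$ equally spaced points of $\Omega$. We use Proposition \ref{tail}(b) with $m'$ in place of $m$ and $h=\log(u'/(16K^{20}))$, where $u'=N/m'=u(1+O(1/L))$. Since $h=L-O(\log L)$, the union bound gives $\exp(-\frac18u^2L^2+Cu^2L\log L)$.

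If (iii) fails, then in one half of $\Omega$ every buffer has a cell with fewer than $K^{20}$ eigenangles. There are $2K^{9K^{14}}$ ways to choose a half and one cell in each of its buffers. Given a choice, let $f$ be the sum of the tent functions of height one on these cells, extended evenly. Then $\sigma(f)\le CK^{14}$ and $\E\sum_jf(\theta_j)\ge cK^9u$. By Lemma \ref{conc}, $\P[\sum_jf(\theta_j)\le K^{34}]\le e^{-cu^2K^4}$. The number of choices only affects $c$.

Finally, $\sigma(\omega^2)\le C$ and $\E\sum_j\omega(\theta_j)^2\le u$. By Lemma \ref{conc}, (iv) fails with probability at most $e^{-cu^4}$.
\end{proof}

\begin{lemma}
If (i)--(iv) hold, then $e^{it}$ is an eigenvalue of some $V\in\F_m(U)$.
\end{lemma}

\begin{proof}
Choose a full buffer in each half of $\Omega$, and let $Z\ni t$ be the convex hull of these two buffers. By (iii) and (iv), the number of eigenangles in $Z$ is between $K^{28}$ and $u^3$. Write $\omega_j=\omega(\theta_j)$, $\varepsilon=e^{-K^2/2}$ and $\|P\|_*=\|P'\|_\omega/m$. The last expression is a norm on $\mathcal P_0$.

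Iterating \eqref{bern} gives $|P^{(k)}|\le2K^{18}(C_0m)^k\|P\|_*$ on $\Omega$ for $P\in\mathcal P$ and $k\ge1$. Let $\Delta\subset\Omega$ be an interval of length at least $K^4/m$, and let $T$ be the Taylor polynomial of $P$ of degree $\lceil10C_0m|\Delta|\rceil$ at the midpoint of $\Delta$. Taylor's formula gives
\begin{equation}\label{taylor}
|P-T|+|P'-T'|/m\le e^{-K^3}\|P\|_*\qquad\text{on }\Delta.
\end{equation}

\emph{Step 1: reserved eigenangles.} Let $d=\lceil10C_0m|Z|\rceil\le CK^{18}$. Among the eigenangles in $Z$, choose $d$ with the largest Vandermonde determinant in absolute value. Let $\mathcal R$ consist of their indices and the indices of all eigenangles outside $Z$. We claim that
\begin{equation}\label{sampling}
\sum_{j\in\mathcal R}\omega_jP'(\theta_j)^2\ge e^{-2K^{3/2}}m^2\|P\|_*^2,\qquad P\in\mathcal P.
\end{equation}
Apply \eqref{chris} to $P'(x)^2F_m(x-\theta)$, use (i) and \eqref{fejw}, and maximize over $\theta$. This gives
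\[ e^{-K^{3/2}}m^2\|P\|_*^2\le C\sum_{j=1}^n\omega_jP'(\theta_j)^2. \]
By maximality, the Lagrange polynomials of the $d$ chosen points are bounded by one at every eigenangle in $Z$. Interpolating $T'$ and using \eqref{taylor} with $\Delta=Z$, we get
\[ \max_{\theta_j\in Z}|P'(\theta_j)|\le d\max_{j\in\mathcal R,\ \theta_j\in Z}|P'(\theta_j)|+(d+1)e^{-K^3}m\|P\|_*. \]
Since $\omega\ge1/(2K^{18})$ on $Z$, it follows that
\[ \sum_{j=1}^n\omega_jP'(\theta_j)^2\le u^4\sum_{j\in\mathcal R}\omega_jP'(\theta_j)^2+u^4e^{-2K^3}m^2\|P\|_*^2. \]
As $u\le e^K$, this proves \eqref{sampling}.

\emph{Step 2: small errors can be corrected.} Let $e$ be a linear functional on $\mathcal P$ with $|e(P)|\le\varepsilon\|P\|_*$. We claim that there are real numbers $\theta_j'$, $j\in\mathcal R$, such that
\begin{equation}\label{correct}
\sum_{j\in\mathcal R}\big(P(\theta_j')-P(\theta_j)\big)=e(P),\qquad P\in\mathcal P.
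\end{equation}
Following the idea of \cite{BRV}, we move the points along a gradient. For $P\in\mathcal P_0$ with $\|P\|_*\le1$ put
\[ \theta_j(P)=\theta_j+\frac{\omega_jP'(\theta_j)}{2C_0m^2}. \]
The displacement is at most $1/m$. Hence $\omega\ge\omega_j/2$ between $\theta_j$ and $\theta_j(P)$, and there $|P''|\le2C_0m^2/\omega_j$ by \eqref{bern}. Taylor's formula gives
\[ P(\theta_j(P))-P(\theta_j)\ge\frac{\omega_jP'(\theta_j)^2}{4C_0m^2}. \]
When $\|P\|_*=1$, the sum over $\mathcal R$ exceeds $\varepsilon$ by \eqref{sampling}. Brouwer's theorem, applied to $P\mapsto\sum_{j\in\mathcal R}(\delta_{\theta_j(P)}-\delta_{\theta_j})-e$, gives \eqref{correct}.

\emph{Step 3: a lower bound inside $Z$.} Let $f\in\mathcal P$ satisfy $\min_Zf=0$ and $\|f\|_*=1$. Let $H=\max_Zf$ be attained at $x\in Z$. We claim that
\begin{equation}\label{inside}
\sum_{\theta_j\in Z}f(\theta_j)\ge\tfrac12K^{20}H-u^3e^{-K^2}.
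\end{equation}
Suppose first that $x$ lies in one of the two chosen buffers, say $\Delta$. By \eqref{taylor} and Markov's inequality for the derivative of an algebraic polynomial, $|f'|\le CK^4m(H+e^{-K^3})$ on $\Delta$. Hence $f\ge H/2-e^{-K^3}$ on a cell containing $x$. This gives \eqref{inside}, because $\Delta$ is full and $f\ge0$ on $Z$.

Otherwise $x$ is at distance at least $K^4/m$ from the complement of $Z$ in the circle. Let $F=F_r(\cdot-x)$ with $r=\lfloor m/K^3\rfloor$. Then $F\le CK^{36}\omega^2$ everywhere, and $F\le\pi^2/K^2\le e^{-2}$ outside $Z$. Integrating $|f'|\le m/\omega$ from a zero of $f$ in $Z$ gives $|f|\le CK^{36}\omega^{-2}$. Thus $|f|F^{K^2}\le e^{-K^2}$ outside $Z$. It follows that
\[ \tilde f=\big(fF^{K^2}+e^{-K^2}\big)F \]
is a nonnegative trigonometric polynomial, and its degree is at most $m'$. By (ii) and \eqref{chris},
\[ K^{20}H\le\int\tilde f\,d\mu\le\sum_{\theta_j\in Z}f(\theta_j)+2e^{-K^2}\int F\,d\mu. \]
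By (iv), $\int F\,d\mu\le CK^{36}u^2$, and \eqref{inside} follows again.

\emph{Step 4: rearrangement.} Define $\mathcal L(P)=\sum_{j\notin\mathcal R}P(\theta_j)-P(t)$. Then $k=\mathcal L(1)$ is a positive integer. Let $f$ be as in Step 3. A polynomial of degree $d$ has at most $d$ intervals of monotonicity, so \eqref{taylor} gives $\int_Z|f'|\le CK^{18}(H+e^{-K^3})$. Also $\mathcal L(f)\ge\sum_{\theta_j\in Z}f(\theta_j)-(d+1)H$. By \eqref{inside},
\[ \mathcal L(f)-\frac12\int_Z|f'|\ge\big(\tfrac12K^{20}-CK^{18}\big)H-2u^3e^{-K^2}>-\varepsilon. \]
So Lemma \ref{quad} applies with $\mathcal S=\varepsilon\|\cdot\|_*$. It gives points $x_1,\dots,x_k$ for which $e=\mathcal L-\sum_i\delta_{x_i}$ satisfies the hypothesis of Step 2. By \eqref{correct},
\[ P(t)+\sum_{i=1}^kP(x_i)+\sum_{j\in\mathcal R}P(\theta_j')=\sum_{j=1}^nP(\theta_j),\qquad P\in\mathcal P. \]
We take for $V$ the direct sum of the rotations by the $n$ angles on the left and the deterministic eigenvalues of $U$.
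\end{proof}

\section{Proof of the main Theorems}\label{final}

\begin{proof}[Proof of Theorem \ref{rate}]
The upper bound is Proposition \ref{upper}. For the lower bound let $h$ be as in \eqref{gappar}. If $u>\sqrt{\log N}$, then $J(h)\ge2\log N$ by \eqref{shift}, so $\Pi(h)\le2e^{-J(h)/2}$. If $u\le\sqrt{\log N}$, then Proposition \ref{lower}(c) gives $\P[\mathcal E_*]\ge\min\{\frac12,M_0/4\}$. Combining either case with Proposition \ref{lower}(a), and then using \eqref{shift}, we obtain
\[ \P[\mathcal E_*]\ge\min\{\tfrac12,e^{-3u^2}\Pi(h)\}\ge\min\{\tfrac12,\Pi(h+30)\}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{special}]
In both cases $u\ge\sqrt{\log N}$, so the first term of $\Pi(h)$ dominates when $h\sim L$. For fixed $m$ we have $J(h)\sim N^2(\log N)/(2m)$. If $m/\log N\to\infty$, then $J(h)\sim u^2L^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
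By monotonicity it suffices to consider the largest $m$ allowed in (a) and the smallest allowed in (b). Write $\ell_2=\log\log N$ and $\ell_3=\log\ell_2$. In both cases
\[ u\sim\frac{\sqrt{32\log N}}{\ell_2},\qquad L=\frac{\ell_2}2-\ell_3+O(1),\qquad \log L=\ell_3+O(1), \]
and $J(h)=u^2h^2/8+o(1)$ for $h=O(L)$.

In case (a), $L-\log L-C=\frac12(\ell_2-4\ell_3)+O(1)$. Hence
\[ J(L-\log L-C)\ge\Big(\frac{\ell_2-4\ell_3-O(1)}{\ell_2-5\ell_3}\Big)^2\log N-o(1)\ge\Big(1+\frac{\ell_3}{\ell_2}\Big)\log N \]
for large $N$. The bound in Proposition \ref{upper} therefore tends to zero.

In case (b), $uL\le\sqrt{8\log N}$. The parameter in \eqref{gappar} thus satisfies $h=\log(uL)+11\le\frac12\ell_2+13$, and
\[ J(h)\le\Big(\frac{\ell_2+26}{\ell_2+30}\Big)^2\log N\le\log N-\frac{\log N}{\ell_2}. \]
Since $u^2=O(\ell_2^{-2}\log N)$ and $\log m=\log N-O(\ell_2)$, we have $M_0\to\infty$. Proposition \ref{lower}(c) gives $\P[\mathcal E_*]\to1$.
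\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The lower bounds on the two probabilities follow from Proposition \ref{lower}(b), since $J(h)\le u^2h^2/8$. The upper bounds follow from Proposition \ref{localupper} and Lemma \ref{ift}, and they hold in the larger range $\sin t\ge u^4/m$.

For the expected measures we integrate these bounds over $t$. The angles with $\sin t<u^4/m$ have measure at most $Cu^5/N$. Under the additional assumption on $m$ we have $u^2L^2/8\le\log N$, so this measure is at most $Cu^5e^{-u^2L^2/8}$. It is absorbed by the error term in \eqref{localrate}.
\end{proof}

\begin{remark}\label{TV}
Let $\Delta$ be the total variation distance between the laws of $(\tr U,\dots,\tr U^m)$ on the two components of $O(N)$. A trace vector that determines the determinant is attained on only one component. Hence the determinant is recovered with probability at most $\Delta$, and this is how the bounds of \cite{CJ} apply to the moment problem. In the other direction, Theorem \ref{threshold}(b) shows that $\Delta\to1$ for some $m=o(N)$. The Gaussian approximation in total variation therefore cannot hold on both components for all $m=o(N)$, a possibility raised in \cite{CJ}. Our threshold concerns deduction with certainty, and we do not claim that it is the threshold for $\Delta$.
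\end{remark}

\begin{thebibliography}{99}

\bibitem{Akh} N. I. Akhiezer, \emph{The classical moment problem and some related questions in analysis}, Oliver \& Boyd, 1965.

\bibitem{BB} G. Ben Arous and P. Bourgade, Extreme gaps between eigenvalues of random matrices, \emph{Ann. Probab.} 41 (2013), 2648--2681.

\bibitem{BCW} A. Bik, A. Czapli\'nski and M. Wageringel, Semi-algebraic properties of Minkowski sums of a twisted cubic segment, arXiv:1905.05983.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Optimal asymptotic bounds for spherical designs, \emph{Ann. of Math.} 178 (2013), 443--452.

\bibitem{BHK} A. R. Booker, G. A. Hiary and J. P. Keating, Detecting squarefree numbers, \emph{Duke Math. J.} 164 (2015), 235--275.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Springer, 1995.

\bibitem{CJ} K. Courteaut and K. Johansson, Multivariate normal approximation for traces of orthogonal and symplectic matrices, arXiv:2103.03791.

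\bibitem{DS} P. Diaconis and M. Shahshahani, On the eigenvalues of random matrices, \emph{J. Appl. Probab.} 31A (1994), 49--62.

\bibitem{GP} S. Gilboa and R. Peled, Chebyshev-type quadratures for doubling weights, arXiv:1507.01505.

\bibitem{J} K. Johansson, On random matrices from the compact classical groups, \emph{Ann. of Math.} 145 (1997), 519--545.

\bibitem{JL} K. Johansson and G. Lambert, Multivariate normal approximation for traces of random unitary matrices, \emph{Ann. Probab.} 49 (2021), 2961--3010; arXiv:2002.01879.

\bibitem{Kane} D. M. Kane, Small designs for path-connected spaces and path-connected homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 367 (2015), 6387--6414.

\bibitem{KN} R. Killip and I. Nenciu, Matrix models for circular ensembles, \emph{Int. Math. Res. Not.} 2004, no. 50, 2665--2701; numbering as in arXiv:math/0410034.

\bibitem{KS} R. Killip and M. Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, \emph{Duke Math. J.} 146 (2009), 361--399.

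\bibitem{Ledoux} M. Ledoux, \emph{The concentration of measure phenomenon}, American Mathematical Society, 2001.

\bibitem{Meckes} E. S. Meckes, \emph{The random matrix theory of the classical compact groups}, Cambridge University Press, 2019.

\bibitem{Sar} P. Sarnak, The underdetermined matrix moment problem and its application to computing zeros of $L$-functions, lecture on joint work with M. Rubinstein, Simons Institute, Berkeley.

\end{thebibliography}

\end{document}
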